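\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\extw}{\widetilde{W}}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ra}{\rightarrow}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\title{A uniform splitting of the Kottwitz homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G25; Secondary 20G07, 22E67}
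\keywords{Kottwitz homomorphism, loop groups, extended affine Weyl groups, Levi subgroups}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group split over $\Z$. Y.~W.~Li proved that the length zero subgroup of the extended affine Weyl group lifts to the normalizer of the torus in $G(\Z[t,t^{-1}])$, so that the Kottwitz homomorphism splits. We give a short proof which does not use the classification of root systems. The length zero elements all belong to one Levi subgroup of type $A$, and there they are lifted by signed cyclic permutation matrices. The only sign that has to be computed concerns elements of order two. We also obtain a case-free proof that the centralizer of a semisimple element splits over its neutral component.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Loop groups and their components}
Fix a connected reductive group $G$ split over $\Z$, with split maximal torus $T$, Weyl group $W$ and coroot lattice $Q^\vee$. Over a field $k$, its loop group $LG_k$ is a group ind-scheme whose group of $k$-points is $G(k(\!(t)\!))$. The group of components of $LG_k$ is $\X_*(T)/Q^\vee$. This quotient is also realized as a subgroup $\Om$ of the extended affine Weyl group $\extw=\X_*(T)\rtimes W$, namely the stabilizer of the fundamental alcove, or equivalently the set of elements of length zero. Sending a loop to its component gives the Kottwitz homomorphism
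\[
\kappa_G\colon LG_k\ra\Om,
\]
whose kernel is the neutral component $LG_k^\circ$ \cite[\S7]{Ko97}, \cite[\S5]{PR08}. For $PGL_n$, for instance, $\kappa_G$ is the valuation of the determinant modulo $n$.

\subsection{The problem}
To split $\kappa_G$, it is enough to lift the projection $\Om\ra W$ to a homomorphism $\Om\ra N_G(T)(\Z)$. Since $\Om$ is abelian, this means finding lifts of generators which commute and have the correct orders. An arbitrary choice of lifts satisfies these relations only up to elements of $T(\Z)$, that is, up to signs. The problem is to control these signs for every root system and every isogeny type.

\subsection{Main result}
We give a new proof of the following theorem of Li \cite[Theorem~4.4]{Li26}.

\begin{introthm}\label{thm:A}
For every connected reductive group $G$ split over $\Z$, the inclusion $\Om\subset\extw$ lifts to a homomorphism
\[
\psi\colon\Om\ra N_G(T)(\Z[t,t^{-1}]).
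\]
Over any field $k$, the resulting homomorphism $\Om\ra LG(k)$ is a section of $\kappa_G$, and $LG_k\cong LG_k^\circ\rtimes\Om$.
\end{introthm}

As in \cite{Li26}, one deduces that the Kottwitz homomorphism of a split group over a non-archimedean local field splits (Corollary~\ref{cor:local}), and that centralizers of semisimple elements are semidirect products (Corollary~\ref{cor:cent}). Li also studies the separate question of whether a section can preserve an affine pinning. We do not consider that question here.

\subsection{Idea of the proof}
There are three steps.
\begin{enumerate}[(1)]
\item Let $M$ be the centralizer of the largest subtorus of $T$ fixed pointwise by $\Om$. Then $\Om$ consists of length zero elements for $M$, and it is transitive on the nodes of each component of the affine Dynkin diagram of $M$. This forces $M$ to be of type $A$, and we may replace $G$ by $M$ (Lemma~\ref{lem:levi}).
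\item In type $A$, take one signed cyclic permutation matrix in each simple factor. These matrices generate an abelian group which contains all the lifts we need. If $w\,t^\mu\in\Om$ has order two, then every lift of $w$ in this group has square $(2\mu)(-1)$. This is trivial, because $\mu$ is a cocharacter of $T$ (Lemma~\ref{lem:lifts}).
\item No other order needs a computation, since $T(\Z)$ is killed by $2$ (Theorem~\ref{thm:rho}).
\end{enumerate}
The argument applies directly to reductive groups, and the center of $G$ plays no role in it.

\subsection{Earlier work}
Adrian \cite[Theorem~3.5]{Ad} split the Kottwitz homomorphism of a split almost simple $p$-adic group by computing powers of Tits' lifts in each Dynkin type. Digne and Michel \cite[\S1]{DM} lifted the image of $\Om$ in $W$ to $N_G(T)$ for all semisimple groups over an algebraically closed field, and deduced the splitting of centralizers. Li \cite{Li26} proved Theorem~\ref{thm:A}. The proofs in \cite{DM} and \cite{Li26} have the same structure. One prescribes the $r$-th power of the lift of an element of order $r$, constructs commuting lifts with this property in each of the types $A$, $B$, $C$, $D_{2m}$, $D_{2m+1}$, $E_6$, $E_7$, and then passes to powers and to products. The verification uses braid group identities in \cite{DM} and sums of coroots in \cite{Li26}. Step (1) above removes the list of types, and step (3) removes the bookkeeping of orders.

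The geometric fact behind step (1) is known in other contexts. Borel, Friedman and Morgan \cite[\S3]{BFM} attach subgroups of type $A$ to the center of a simply connected compact group in their study of almost commuting elements. For a single element of length zero, the same construction is the familiar reduction to the superbasic case; see for example \cite{HN}. We include a proof of the version we need. Step (2) is the order two case of the type $A$ computation in \cite{DM,Li26}, and both papers build a homomorphism from commuting lifts of cyclic generators, as we do. What we add is the observation that this one case implies the whole theorem.

\subsection{Organization}
Section~\ref{sec:prelim} lists the textbook facts that we use. Section~\ref{sec:levi} carries out step (1), and Section~\ref{sec:split} carries out steps (2) and (3). Section~\ref{sec:cent} contains the application to centralizers.

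\section{Preliminaries}\label{sec:prelim}

Everything in this section is standard. For reductive groups over $\Z$ we refer to \cite[Exp.~XXII--XXV]{SGA3} and \cite{Con14}.

\subsection{Split reductive groups}
Write $X=\X_*(T)$ and $N=N_G(T)$. Let $\Phi$ be the root system, and fix a set of positive roots $\Phi^+$. A \emph{lift} of $w\in W$ is a preimage of $w$ under the surjection $N(\Z)\ra W$. The kernel of this surjection is $T(\Z)=X\otimes\{\pm1\}$, which is killed by $2$.

\begin{fact}\label{fact:levi}
The centralizer $M$ of a subtorus $S\subset T$ is a connected reductive group split over $\Z$, with maximal torus $T$. Its root system $\Phi_M$ consists of the roots that vanish on $\X_*(S)$. Its Weyl group $W_M$ is the pointwise stabilizer of $\X_*(S)$ in $W$.
\end{fact}

The last assertion is \cite[Theorem~1.12]{Hum}. We say that $G$ is \emph{of type $A$} if all irreducible components of $\Phi$ are of type $A$. This includes the case where $\Phi$ is empty. For such a group, the simply connected cover of the derived group has the following description.

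\begin{fact}\label{fact:cover}
Suppose that the components of $\Phi$ are of types $A_{n_i-1}$. Identify them, together with their simple roots, with the standard root systems of the groups $SL_{n_i}$, so that $W=\prod_iS_{n_i}$. Then there is a homomorphism
\[
\pi\colon\prod_iSL_{n_i}\ra G
\]
over $\Z$ which maps the diagonal torus into $T$ and each coroot to the corresponding coroot. It maps a tuple of integral monomial matrices with underlying permutations $w_i$ to a lift of $(w_i)_i\in W$.
\end{fact}

\subsection{The extended affine Weyl group}
We follow the conventions of \cite{Li26}. Elements of $\extw$ are written $w\,t^\mu$ with $w\in W$ and $\mu\in X$, and $\pr\colon\extw\ra W$ is the projection. They multiply by the rule
\begin{equation}\label{eq:mult}
(w\,t^\mu)(v\,t^\nu)=wv\,t^{v^{-1}\mu+\nu}
\end{equation}
and act on $V=X\otimes\RR$ by $w\,t^\mu\cdot x=w(x-\mu)$. Let $\delta$ be the constant function $1$ on $V$. The affine roots are the functions $\alpha+m\delta$, where $\alpha\in\Phi$ and $m\in\Z$, and the induced action on them is
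\begin{equation}\label{eq:action}
w\,t^\mu\cdot(\alpha+m\delta)=w\alpha+(m+\langle\alpha,\mu\rangle)\delta.
\end{equation}
So $\extw$ permutes the alcoves, which are the connected components of the set where no affine root vanishes. The fundamental alcove $A$ is defined by $0<\alpha<1$ for all $\alpha\in\Phi^+$. Its walls are given by the \emph{simple affine roots}: for each component of $\Phi$, with highest root $\theta$, these are its simple roots and $-\theta+\delta$.

The stabilizer $\Om$ of $A$ permutes the simple affine roots. We have $\extw=\Wa\rtimes\Om$ with $\Wa=Q^\vee\rtimes W$ \cite[Ch.~VI, \S2]{Bou02}, \cite[Lemma~14]{HR08}. Hence $w\,t^\mu\mapsto[\mu]$ identifies $\Om$ with $X/Q^\vee$. In particular, $\Om$ is a finitely generated abelian group.

\subsection{Loop groups and the Kottwitz homomorphism}\label{subsec:loop}
For $\mu\in X$, we also write $t^\mu$ for $\mu(t)\in T(\Z[t,t^{-1}])$. As $\Z[t,t^{-1}]^\times=\pm t^{\Z}$, each element of $N(\Z[t,t^{-1}])$ is uniquely a product $y\,t^\mu$, where $y\in N(\Z)$ lifts some $w\in W$. Its image in $\extw$ is $w\,t^\mu$.

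About $\kappa_G$ we only need to know that it is trivial on $G(k[[t]])$, that it sends $t^\mu$ to $[\mu]$, and that its fibres are the components of $LG_k$ \cite[\S5]{PR08}. Over a non-archimedean local field, it is likewise trivial on integral points and sends $\mu(\varpi)$ to $[\mu]$, where $\varpi$ is a uniformizer \cite[\S7]{Ko97}, \cite{HR08}.

\section{Reduction to type $A$}\label{sec:levi}

In this section we place $\Om$ inside a Levi subgroup of type $A$. Put $\Gamma=\pr(\Om)\subset W$. Let $S\subset T$ be the subtorus whose cocharacter lattice is the lattice of invariants $X^\Gamma$, and let $M$ be its centralizer in $G$. The positive roots $\Phi_M\cap\Phi^+$ determine a fundamental alcove $A_M\subset V$ for $M$. Let $\Om_M$ be its stabilizer in $\extw_M=X\rtimes W_M\subset\extw$.

\begin{lem}\label{lem:levi}
We have $\Om\subset\Om_M$, and $M$ is of type $A$.
\end{lem}

\begin{proof}
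The group $\Gamma$ fixes $\X_*(S)$ pointwise. So $\Gamma\subset W_M$ by Fact~\ref{fact:levi}, and $\Om\subset\extw_M$. For $\om\in\Om$, both $A_M$ and $\om A_M$ are alcoves for $M$ containing $A$, so they are equal. Thus $\Om\subset\Om_M$.

Fix an irreducible component of $\Phi_M$, with highest root $\theta$. Let $D$ be the set consisting of its simple roots and $-\theta$. Since $W_M$ preserves the component and $\Om\subset\Om_M$, the group $\Gamma$ permutes $D$. Let $\lambda$ be the sum of the elements of a $\Gamma$-orbit in $D$. Then $\lambda$ is $\Gamma$-invariant. It also vanishes on $X^\Gamma$, being a sum of roots of $M$. Hence
\[
|\Gamma|\,\langle\lambda,x\rangle=\Big\langle\lambda,\sum_{g\in\Gamma}gx\Big\rangle=0\qquad\text{for all }x\in X,
\]
so $\lambda=0$. The simple roots are linearly independent, so every orbit contains $-\theta$. Therefore $D$ is a single orbit, and its elements add up to $0$.

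In particular, the simple roots of the component have equal length, and its Dynkin diagram is a tree without multiple edges. For a simple root $\alpha\in D$ we get
\[
\sum_{\beta\in D\smallsetminus\{\alpha\}}\langle\beta,\alpha^\vee\rangle=-2.
\]
Each term is a non-positive integer; for $\beta=-\theta$ this holds because $\theta$ is dominant. So $\alpha$ has at most two neighbours. The tree is therefore a path, and the component is of type $A$.
\end{proof}

\section{Splitting the Kottwitz homomorphism}\label{sec:split}

We first construct lifts in type $A$, and then prove Theorem~\ref{thm:A}.

\subsection{Lifts in type $A$}
Let $c\in S_n$ be the cycle $j\mapsto j+1$, with indices taken modulo $n$. It underlies the monomial matrix
\[
\dot c=\begin{pmatrix}0&(-1)^{n-1}\\ \Id_{n-1}&0\end{pmatrix}\in SL_n(\Z),\qquad\text{which satisfies}\quad\dot c^{\,n}=(-1)^{n-1}\Id_n.
\]
Suppose that $G$ is of type $A$, and take $\pi$ as in Fact~\ref{fact:cover}. Write $c_i$ and $\dot c_i$ for these elements in the $i$-th factor, and put
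\[
E=\pi\Big(\prod_i\langle\dot c_i\rangle\Big).
\]
This is an abelian subgroup of $N(\Z)$.

\begin{lem}\label{lem:lifts}
Suppose that $G$ is of type $A$, and let $\om=w\,t^\mu\in\Om$.
\begin{enumerate}[(1)]
\item The element $w$ has a lift in $E$.
\item If $\om^2=1$, then every lift $y\in E$ of $w$ satisfies $y^2=1$.
\end{enumerate}
\end{lem}

\begin{proof}
In a factor $SL_n$, put $\alpha_j=\epsilon_j-\epsilon_{j+1}$ for $j\in\Z/n\Z$, where $\epsilon_j$ is the $j$-th diagonal entry. The simple affine roots of this factor are $\alpha_1,\dots,\alpha_{n-1}$ and $\alpha_0+\delta$.

(1) The component $\sigma\in S_n$ of $w$ permutes the $\alpha_j$. This means that $\sigma(j+1)=\sigma(j)+1$ for all $j$, so $\sigma$ is a power of $c$.

(2) Write $y=\pi\big((\dot c_i^{\,a_i})_i\big)$ with $a_i\in\Z$, so that $w=(c_i^{a_i})_i$. By \eqref{eq:mult}, the relation $\om^2=1$ says that $w^2=1$ and $w\mu=-\mu$. In particular, $n_i$ divides $2a_i$. Define a cocharacter $\nu_i$ of $SL_{n_i}$ by
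\[
\nu_i(z)=\begin{cases}\Id_{n_i}&\text{if }a_i\equiv0\pmod{n_i},\\
\diag(z\,\Id_m,\ z^{-1}\Id_m)&\text{if }n_i=2m\text{ and }a_i\equiv m\pmod{n_i}.\end{cases}
\]
The formula for $\dot c^{\,n}$ gives $\dot c_i^{\,2a_i}=\nu_i(-1)$. Hence $y^2=\nu(-1)$, where $\nu=\pi\circ(\nu_i)_i\in Q^\vee$.

We claim that $\nu=2\mu$. Let $\alpha_j$, with $0<j<n_i$, be a simple root of the $i$-th factor. By \eqref{eq:action},
\[
\om\cdot\alpha_j=\alpha_{j+a_i}+\langle\alpha_j,\mu\rangle\delta.
\]
This is a simple affine root, so $\langle\alpha_j,\mu\rangle$ is $1$ if $j+a_i\equiv0\pmod{n_i}$, and $0$ otherwise. Comparing with the definition of $\nu_i$, we find $\langle\alpha_j,2\mu\rangle=\langle\alpha_j,\nu\rangle$. Moreover, $2\mu=\mu-w\mu$ lies in $Q^\vee$. An element of $Q^\vee$ is determined by its pairings with the simple roots, so the claim follows. Therefore
\[
y^2=(2\mu)(-1)=\mu(-1)^2=1.\qedhere
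\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We return to an arbitrary connected reductive group $G$ split over $\Z$.

\begin{thm}\label{thm:rho}
There is a homomorphism $\rho\colon\Om\ra N(\Z)$ such that $\rho(\om)$ is a lift of $\pr(\om)$ for every $\om\in\Om$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:levi}, such a homomorphism $\Om_M\ra N_M(T)(\Z)\subset N(\Z)$ for $M$ restricts to one for $G$. So we may assume that $G$ is of type $A$.

Write $\Om$ as a direct product of cyclic groups, and choose a generator of each. Let $\eta$ be one of these generators. By Lemma~\ref{lem:lifts}(1), $\pr(\eta)$ has a lift $y_\eta\in E$. If $\eta$ has finite order $r$, we arrange that $y_\eta^{\,r}=1$ as follows.
\begin{itemize}
\item If $r$ is even, this already holds: apply Lemma~\ref{lem:lifts}(2) to $\eta^{r/2}$ and $y_\eta^{\,r/2}$.
\item If $r$ is odd, note that $y_\eta^{\,r}\in T(\Z)$, so $y_\eta^{\,2r}=1$. Replace $y_\eta$ by $y_\eta^{\,r+1}$. This is again a lift of $\pr(\eta)$ in $E$, and its $r$-th power is $1$.
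\end{itemize}
Since $E$ is abelian, $\eta\mapsto y_\eta$ extends to a homomorphism $\rho\colon\Om\ra E$. It lifts $\pr$ on generators, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $\om=w\,t^\mu\in\Om$, put $\psi(\om)=\rho(\om)\,t^\mu$. This element of $N(\Z[t,t^{-1}])$ lies over $\om$. If $\om'=v\,t^\nu\in\Om$, then $\rho(\om')$ lifts $v$, so \eqref{eq:mult} gives
\[
\psi(\om)\psi(\om')=\rho(\om)\rho(\om')\,t^{v^{-1}\mu+\nu}=\psi(\om\om').
\]
Over a field $k$, the image of $\rho(\om)$ lies in $G(k)$, so $\kappa_G(\psi(\om))=[\mu]$. Thus $\psi$ gives a section of $\kappa_G$. The components of $LG_k$ are then the translates $LG_k^\circ\,\psi(\om)$, one for each $\om\in\Om$, and multiplication gives $LG_k^\circ\rtimes\Om\cong LG_k$.
\end{proof}

\begin{cor}[{\cite[Corollary~4.5]{Li26}}]\label{cor:local}
For every non-archimedean local field $F$, the Kottwitz homomorphism $G(F)\ra\Om$ has a homomorphic section with values in $N(F)$.
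\end{cor}

\begin{proof}
Substitute a uniformizer for $t$ in $\psi$, and use Section~\ref{subsec:loop}.
\end{proof}

\begin{exmp}
Let $G=(SL_2\times Sp_4)/\mu_2$, with $\mu_2$ diagonal. Here $\Om$ has order $2$, but Tits' lift of its generator has order $4$ \cite[\S1.2]{Li26}. Write the roots of $Sp_4$ as $\pm L_1\pm L_2$ and $\pm2L_j$. The generator of $\Gamma$ is $s_\alpha s_\beta$, where $\alpha$ is the positive root of $SL_2$ and $\beta=L_1+L_2$. So $\Phi_M=\{\pm\alpha,\pm\beta\}$ is of type $A_1\times A_1$. Our lift is the product of the matrices $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the two corresponding copies of $SL_2$. Its square is the image of $(\alpha^\vee(-1),\beta^\vee(-1))=(-\Id_2,-\Id_4)$, which is trivial in $G$.
\end{exmp}

\section{Centralizers of semisimple elements}\label{sec:cent}

The splitting below is due to Digne and Michel \cite{DM}, and was also proved by Li \cite[\S7]{Li26}. Both papers derive it from the lifting of $\Om$ by an argument with the fundamental alcove. We recall that argument, so that the whole proof is seen to be case-free.

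\begin{cor}\label{cor:cent}
Let $k$ be algebraically closed, and let $G_s$ be the centralizer of a semisimple element $s\in G(k)$. Then $G_s\ra\pi_0(G_s)$ has a homomorphic section whose image normalizes a Borel subgroup of $G_s^\circ$ and a maximal torus of that Borel subgroup.
\end{cor}

\begin{proof}
We may assume that $s\in T(k)$. Let $W_s$ be the stabilizer of $s$ in $W$, let $\Phi_s=\{\alpha\in\Phi:\alpha(s)=1\}$, and let $W_s^\circ$ be the Weyl group of $\Phi_s$. By \cite[II,~4.1]{SS70}, the group $G_s^\circ$ is reductive with root system $\Phi_s$, and taking representatives in $N(k)$ gives an isomorphism $W_s/W_s^\circ\cong\pi_0(G_s)$.

The values $\lambda(s)$, for $\lambda\in\X^*(T)$, form a finitely generated subgroup of $k^\times$. Its torsion subgroup is cyclic, so it embeds into $\RR/\Z$. Lifting the resulting homomorphism $\X^*(T)\ra\RR/\Z$ to $\RR$, we obtain $\chi\in V$ such that
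\[
\lambda(s)=1\iff\langle\lambda,\chi\rangle\in\Z\qquad\text{for all }\lambda\in\X^*(T).
\]
This property is preserved when $(s,\chi)$ is replaced by $(\pr(g)(s),\,g\cdot\chi)$ with $g\in\extw$. So we may assume that $\chi$ lies in the closure $\bar A$ of $A$. Applying the property to the characters $\lambda-w^{-1}\lambda$, we see that $w\in W_s$ if and only if $\chi-w\chi\in X$. Hence $\pr$ is an isomorphism $\extw_\chi\cong W_s$, where the subscript $\chi$ denotes the stabilizer.

By \cite[Ch.~V, \S3.3]{Bou02}, the group $(\Wa)_\chi$ is generated by the reflections in the affine roots vanishing at $\chi$, and no two points of $\bar A$ are conjugate under $\Wa$. The first fact gives $\pr((\Wa)_\chi)=W_s^\circ$. The second gives $\extw_\chi=(\Wa)_\chi\rtimes\Om_\chi$. So $\Om_\chi\cong\pi_0(G_s)$, and the restriction to $\Om_\chi$ of the homomorphism $\rho$ of Theorem~\ref{thm:rho} yields a section which normalizes $T$.

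Finally, $\Om_\chi$ permutes the affine roots which vanish at $\chi$ and are positive on $A$. For any point $p\in A$, their linear parts are the $\alpha\in\Phi_s$ with $\langle\alpha,p-\chi\rangle>0$. These form a positive system in $\Phi_s$, and the section normalizes the corresponding Borel subgroup of $G_s^\circ$.
\end{proof}

\end{document}
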